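\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title[Pluripotential Energy via Cramer's Rule]{\bf Pluripotential Energy via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}\label{sec:intro}

In \cite{BL}, Bloom and Levenberg attach two numbers $J(\mu)$ and $W(\mu)$ to a probability measure $\mu$ on a compact set $H\subset\CC^n$. These record the exponential size, in the $L^2$ norm and the supremum norm respectively, of the Vandermonde determinant on configurations whose normalized counting measures are near $\mu$. Their main theorem states that, for $H$ nonpluripolar and convex, both are given by a Legendre transform of the weighted transfinite diameter:
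\begin{equation}\label{main}
\log J(\mu)=\log W(\mu)=\inf_{w=e^{-Q}}\Big[\log\bar\delta^w(H)+\int_H Q\,d\mu\Big].
\end{equation}
Up to explicit terms, the right side is the negative of the electrostatic energy of \cite{BBGZ}. We give a short proof of (\ref{main}) which uses no pluripotential theory.

The difficulty in (\ref{main}) is the lower bound: one must produce configurations near a prescribed $\mu$ with a large determinant. In \cite{BL}, and in its extension \cite{BL2} to arbitrary nonpluripolar compact sets, this is done first for weighted equilibrium measures, using the equidistribution of Fekete points \cite{BBN}. A general $\mu$ is then reached by solving a Monge-Amp\`ere equation \cite{GZ}, \cite{BBGZ} and approximating the solution. Berman \cite{Ber} gave two proofs of the corresponding large deviation principle. The second, which is the shortest earlier route we know and also appears in \cite{BL2}, applies the abstract G\"artner-Ellis theorem. All of these arguments rest on the theorem of Berman and Boucksom \cite{BB} that the energy at equilibrium is differentiable, and the recent work \cite{Eum} on Stein manifolds proceeds through an analogue of that theorem.

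We do not start from a weight and ask where its Fekete points go. Instead we maximize the determinant with a quadratic penalty on finitely many moments of the deviation from $\mu$. Moving one point changes the penalty almost linearly, so no single move can much improve a certain {\it weighted} determinant, whose weight is read off from the maximizer. By Cramer's rule, moving all the points cannot much improve it either. This gives the lower bound for $W(\mu)$, for every $\mu$ at once. The existence of the limit defining $\bar\delta^w(H)$, which is needed to state (\ref{main}), is the only result quoted in that argument. To pass from $W$ to $J$ we also use the classical inequalities of Markov and Remez.

The separate ingredients are old. The deduction of a nearly maximal determinant from bounds on the Lagrange polynomials is familiar in interpolation theory (cf., \cite{BBCL}). Quadratic penalties are standard in constrained optimization and in statistical mechanics (cf., \cite{CETT}). The upper bound is proved as in \cite{BL}, and the estimate used for $J$ is a local form of the Bernstein-Markov inequality of \cite{BLmass}. What appears to be new is Step 1 of Section \ref{sec:proof}, which combines the first two ideas, and its use in place of differentiability.

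Section \ref{sec:back} contains the definitions and the statement. The upper bound and the local Bernstein-Markov inequality are in Section \ref{sec:basic}, and the lower bounds are in Section \ref{sec:proof}. In Section \ref{sec:final}, which is not needed for (\ref{main}), we show that the method also yields the more general version in \cite{BL2}.

\section{Background and main result.}\label{sec:back}

Throughout, $H\subset\CC^n$ is compact and nonpluripolar, $C(H)$ denotes the real-valued continuous functions on $H$, and ${\mathcal M}(H)$ denotes the probability measures on $H$ with the weak-* topology. The space ${\mathcal P}_d$ of holomorphic polynomials of degree at most $d$ has the monomial basis $e_1,\dots,e_s$, where $s=s(d)=\binom{d+n}{n}$. Note that
\begin{equation}\label{growth}
s\to\infty\quad\hbox{and}\quad \frac{\log s}{d}\to0\quad\hbox{as } d\to\infty.
\end{equation}
For $\ba=(a_1,\dots,a_s)\in H^s$ and $Q\in C(H)$, put $\mu_\ba:=\frac1s\sum_{j=1}^s\delta(a_j)$ and
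\begin{equation}\label{vdm}
VDM_d(\ba):=\det[e_i(a_j)],\qquad VDM_d^Q(\ba):=VDM_d(\ba)\,e^{-ds\int_H Q\,d\mu_\ba}.
\end{equation}
No nonzero polynomial vanishes on $H$, so $VDM_d$ is not identically zero on $H^s$. Set
$$D_d(Q):=\frac1{ds}\log\max_{\ba\in H^s}|VDM_d^Q(\ba)|.$$
The normalized {\it weighted transfinite diameter} of $H$ with weight $w=e^{-Q}$ is defined by
$$\log\bar\delta^w(H)=D(Q):=\lim_{d\to\infty}D_d(Q)<+\infty.$$
The limit exists by \cite{Z} for $Q=0$ and by \cite{BLtd} in general. It is immediate from (\ref{vdm}) that
\begin{equation}\label{lip}
|D_d(Q)-D_d(Q')|\le \|Q-Q'\|_H.
\end{equation}

As in \cite{BL}, we fix a positive measure $\nu$ on $H$ with $\nu(H)\le1$ which satisfies a density condition: for some $T>0$, each $z\in H$ admits $r(z)>0$ with
\begin{equation}\label{density}
\nu(B(z,r))\ge r^T\quad\hbox{for } 0<r<r(z).
\end{equation}
Here $B(z,r)$ is the open Euclidean ball. We do not assume that $r(z)$ is bounded away from zero. We write $d\nu(\ba)$ for the product measure on $H^s$.

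For an open neighborhood $G$ of $\mu\in{\mathcal M}(H)$, let $\tilde G_s:=\{\ba\in H^s:\mu_\ba\in G\}$ and
$$J_d(\mu,G):=\Big[\int_{\tilde G_s}|VDM_d(\ba)|^2d\nu(\ba)\Big]^{1/2ds},$$
$$W_d(\mu,G):=\sup_{\ba\in\tilde G_s}|VDM_d(\ba)|^{1/ds},$$
both being zero if $\tilde G_s$ is empty.

\begin{definition}[\cite{BL}]\label{def}
For $\mu\in{\mathcal M}(H)$,
$$J(\mu):=\inf_{G\ni\mu}\limsup_{d\to\infty}J_d(\mu,G),\qquad W(\mu):=\inf_{G\ni\mu}\limsup_{d\to\infty}W_d(\mu,G).$$
For $Q\in C(H)$, the functionals $J^Q(\mu)$ and $W^Q(\mu)$ are defined in the same way with $VDM_d^Q$ in place of $VDM_d$.
\end{definition}

We abbreviate the right side of (\ref{main}) as
$$S(\mu):=\inf_{Q\in C(H)}\Big[D(Q)+\int_HQ\,d\mu\Big]\in[-\infty,+\infty).$$
The result to be proved is Theorem 2.2 of \cite{BL}.

\begin{theorem}\label{thm}
Let $H$ be nonpluripolar, compact and convex, and let $\nu$ be as above. Then for every $\mu\in{\mathcal M}(H)$,
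$$\log J(\mu)=\log W(\mu)=S(\mu).$$
The same is true if $\limsup$ is replaced by $\liminf$ in Definition \ref{def}.
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, for every $Q\in C(H)$,
$$\log J^Q(\mu)=\log W^Q(\mu)=S(\mu)-\int_HQ\,d\mu.$$
\end{corollary}

\section{Elementary estimates.}\label{sec:basic}

We begin with the upper bound, for which convexity plays no role.

\begin{proposition}\label{upper}
For $\mu\in{\mathcal M}(H)$ we have $\log J(\mu)\le\log W(\mu)\le S(\mu)$.
\end{proposition}

\begin{proof}
Since $\nu(H)\le1$, we have $J_d\le W_d$. Given $Q\in C(H)$ and $\epsilon>0$, let $G$ be the set of $\sigma\in{\mathcal M}(H)$ with $|\int_HQ\,(d\sigma-d\mu)|<\epsilon$. By (\ref{vdm}), for $\ba\in\tilde G_s$,
\begin{equation}\label{compare}
e^{-ds\epsilon}|VDM_d^Q(\ba)|\le|VDM_d(\ba)|\,e^{-ds\int_HQ\,d\mu}\le e^{ds\epsilon}|VDM_d^Q(\ba)|.
\end{equation}
Hence $\log W_d(\mu,G)\le D_d(Q)+\int_HQ\,d\mu+\epsilon$. Let $d\to\infty$ and take the infimum over $\epsilon$ and $Q$.
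\end{proof}

The infima in Definition \ref{def} may be restricted to neighborhoods contained in this $G$. Thus (\ref{compare}) also shows that Corollary \ref{cor} follows from Theorem \ref{thm}.

Next we recall two inequalities for a real polynomial $P$ of degree at most $N$ on a convex body $K\subset\RR^q$. Markov's inequality \cite{Wi} gives a constant $C=C(K)$ with
\begin{equation}\label{markov}
|P(x)-P(y)|\le CN^2\|P\|_K\,|x-y|\quad\hbox{for } x,y\in K.
\end{equation}
The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that if $E\subset K$ has Lebesgue measure $|E|>0$ and $\theta:=(1-|E|/|K|)^{1/q}$, then
\begin{equation}\label{remez}
\|P\|_K\le {\mathcal T}_N\Big(\frac{1+\theta}{1-\theta}\Big)\|P\|_E\le\Big(\frac{1+\sqrt\theta}{1-\sqrt\theta}\Big)^N\|P\|_E,
\end{equation}
where ${\mathcal T}_N$ is the Chebyshev polynomial. We need (\ref{remez}) only because $r(z)$ in (\ref{density}) may depend on $z$.

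\begin{lemma}\label{local}
Let $H$ be convex and let $\nu$ satisfy (\ref{density}). Given $\rho,\epsilon>0$, there is $d_0$ such that for all $d\ge d_0$, $p\in{\mathcal P}_d$ and $z\in H$,
$$|p(z)|^2\le e^{\epsilon d}\int_{B(z,\rho)}|p|^2d\nu.$$
\end{lemma}

\begin{proof}
Cover $H$ by finitely many open balls $B$ of radius $\rho/3$ centered in $H$. Each $K:=H\cap\overline B$ is a convex body in the real affine hull of $H$, which we identify with $\RR^q$, and $K\subset B(z,\rho)$ whenever $z\in K$. It therefore suffices to show, for one such $K$ and all large $d$, that $P:=|p|^2$ satisfies $\|P\|_K\le e^{\epsilon d}\int_KP\,d\nu$. Note that $P$ is a real polynomial of degree at most $2d$.

Fix $\eta>0$ with $(1+2T)\eta<\epsilon$. The sets
$$E_k:=\{x\in K:\ \nu(K\cap B(x,r))\ge r^T\hbox{ for all } 0<r<1/k\}$$
are closed and increasing. By (\ref{density}) their union contains $H\cap B$, so $|E_k|\to|K|$. By (\ref{remez}) we can fix $k$, independent of $d$ and $p$, such that $P(x)\ge e^{-\eta d}\|P\|_K$ at some point $x\in E_k$. Put $r:=e^{-2\eta d}$. For $d$ large, independently of $p$, we have $r<1/k$, and (\ref{markov}) gives $P\ge\frac12e^{-\eta d}\|P\|_K$ on $K\cap B(x,r)$. Consequently, for large $d$,
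$$\int_KP\,d\nu\ge\tfrac12e^{-\eta d}r^T\|P\|_K=\tfrac12e^{-(1+2T)\eta d}\|P\|_K\ge e^{-\epsilon d}\|P\|_K.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm}.}\label{sec:proof}

Fix $\mu$ and write $S:=S(\mu)$. By Proposition \ref{upper}, we may assume $S>-\infty$, and it is enough to show that for every open neighborhood $G$ of $\mu$,
\begin{equation}\label{goal}
\liminf_{d\to\infty}\log W_d(\mu,G)\ge S\quad\hbox{and}\quad\liminf_{d\to\infty}\log J_d(\mu,G)\ge S.
\end{equation}

Choose $R>0$ with $R^2>D(0)-S$. The set $G$ contains a basic neighborhood of $\mu$ defined by finitely many continuous functions. Subtracting their $\mu$-averages and multiplying by a large constant, we obtain a continuous map $f:H\to\RR^k$ with
\begin{equation}\label{nbhd}
\int_Hf\,d\mu=0\quad\hbox{and}\quad\Big\{\sigma\in{\mathcal M}(H):\Big|\int_Hf\,d\sigma\Big|<2R\Big\}\subset G.
\end{equation}
Here $|\cdot|$ is the Euclidean norm. Let $M:=\max_H|f|$, and for $\bb\in H^s$ set
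$$m(\bb):=\frac1s\sum_{j=1}^sf(b_j),\qquad F_d(\bb):=|VDM_d(\bb)|\,e^{-ds|m(\bb)|^2/2}.$$
For each $d$, let $\ba=\ba^{(d)}$ maximize $F_d$ on $H^s$, and write $m_d:=m(\ba)$. Then $VDM_d(\ba)\ne0$ and $|m_d|\le M$.

\vskip6pt
\noindent{\bf Step 1}: {\sl The configuration $\ba$ is nearly a weighted Fekete set for $Q:=m_d\cdot f$. Precisely,}
\begin{equation}\label{key}
|VDM_d^Q(\bb)|\le s!\,e^{2dM^2}\,|VDM_d^Q(\ba)|\quad\hbox{\sl for all }\bb\in H^s.
\end{equation}
\vskip6pt

Consider the Lagrange polynomials
$$\ell_j(z):=\frac{VDM_d(a_1,\dots,a_{j-1},z,a_{j+1},\dots,a_s)}{VDM_d(\ba)}.$$
Replacing $a_j$ by $z\in H$ changes $m(\ba)$ by $h:=(f(z)-f(a_j))/s$, and it does not increase $F_d$. Since $|h|\le2M/s$, this says
$$|\ell_j(z)|\le e^{ds(|m_d+h|^2-|m_d|^2)/2}=e^{ds\,m_d\cdot h+ds|h|^2/2}\le e^{dQ(z)-dQ(a_j)}\,e^{2dM^2/s}.$$
By Cramer's rule, $e_i(z)=\sum_je_i(a_j)\ell_j(z)$. Hence $VDM_d(\bb)=VDM_d(\ba)\det[\ell_j(b_i)]$, and so
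$$\frac{VDM_d^Q(\bb)}{VDM_d^Q(\ba)}=\det\big[\ell_j(b_i)\,e^{dQ(a_j)-dQ(b_i)}\big]_{i,j=1,\dots,s}.$$
Every entry of this matrix has modulus at most $e^{2dM^2/s}$. Expanding the determinant gives (\ref{key}).

\vskip6pt
\noindent{\bf Step 2}: {\sl We prove (\ref{goal}) for $W$.}
\vskip6pt

We have $\int_HQ\,d\mu_\ba=|m_d|^2$. Taking the maximum over $\bb$ in (\ref{key}) and using $s!\le s^s$, we get
$$\frac1{ds}\log|VDM_d(\ba)|-|m_d|^2\ge D_d(m_d\cdot f)-\frac{\log s}d-\frac{2M^2}s.$$
By (\ref{lip}), the functions $t\mapsto D_d(t\cdot f)$ on $\RR^k$ are Lipschitz with constant $M$. They converge pointwise to $D(t\cdot f)$, and $D(t\cdot f)\ge S$ because $\int_Ht\cdot f\,d\mu=0$. The convergence is therefore uniform on $\{|t|\le M\}$, and with (\ref{growth}) we conclude that
\begin{equation}\label{lower}
\frac1{ds}\log|VDM_d(\ba^{(d)})|\ge S+|m_d|^2-o(1)\quad\hbox{as } d\to\infty.
\end{equation}
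The left side is at most $D_d(0)=D(0)+o(1)$. Thus $|m_d|^2\le D(0)-S+o(1)$, so that $|m_d|<R$ for large $d$. By (\ref{nbhd}), $\ba^{(d)}\in\tilde G_s$ for such $d$, and (\ref{lower}) gives the first inequality in (\ref{goal}).

\vskip6pt
\noindent{\bf Step 3}: {\sl We prove (\ref{goal}) for $J$.}
\vskip6pt

Choose $\rho>0$ so that $|f(x)-f(y)|<R$ whenever $x,y\in H$ and $|x-y|<\rho$. For large $d$, every $\bb$ in the box
$$\Delta:=\prod_{j=1}^s\big(H\cap B(a_j,\rho)\big)$$
satisfies $|m(\bb)|<|m_d|+R<2R$. Hence $\Delta\subset\tilde G_s$. Now $VDM_d$ belongs to ${\mathcal P}_d$ in each of its $s$ variables. Given $\epsilon>0$, we apply Lemma \ref{local} to one variable after another and obtain, for large $d$,
$$|VDM_d(\ba)|^2\le e^{\epsilon ds}\int_\Delta|VDM_d(\bb)|^2d\nu(\bb)\le e^{\epsilon ds}J_d(\mu,G)^{2ds}.$$
By (\ref{lower}), $\liminf_{d\to\infty}\log J_d(\mu,G)\ge S-\epsilon/2$. Since $\epsilon$ is arbitrary, the theorem is proved.\qed

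\section{Final comments.}\label{sec:final}

Convexity and (\ref{density}) entered only in Step 3, so $\log W=S$ on every nonpluripolar compact set. For $J$, the hypothesis used in \cite{BL2} is that $\nu$ be {\it strongly Bernstein-Markov}: for each $Q\in C(H)$ and $\epsilon>0$ there is $d_0$ with
\begin{equation}\label{sbm}
\|e^{-dQ}p\|_H^2\le e^{\epsilon d}\int_H|p|^2e^{-2dQ}d\nu\quad\hbox{for } d\ge d_0,\ p\in{\mathcal P}_d.
\end{equation}
A small change in Step 3 recovers Theorem 4.6 of that paper.

\begin{proposition}\label{general}
The conclusions of Theorem \ref{thm} and Corollary \ref{cor} hold for every nonpluripolar compact set $H$ and every strongly Bernstein-Markov measure $\nu$ with $\nu(H)\le1$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:proof} and fix $0<\epsilon<R^2$. As a function of one variable $z=b_j$, with the others fixed, $F_d(\bb)$ has the form $|p(z)|e^{-dQ(z)}$, where $p\in{\mathcal P}_d$ and
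$$Q=t\cdot f+\frac{|f|^2}{2s},\qquad t=\frac1s\sum_{i\ne j}f(b_i).$$
These $Q$ lie in a fixed compact subset of $C(H)$. Approximating them uniformly by finitely many functions, we see that a single $d_0$ serves for all of them in (\ref{sbm}). Applying (\ref{sbm}) in each variable and then (\ref{lower}), we find that for large $d$,
$$\int_{H^s}F_d^2\,d\nu\ge e^{-\epsilon ds}F_d(\ba)^2\ge e^{2ds(S-\epsilon)}.$$
Outside $\tilde G_s$ we have $|m|\ge2R$, and hence $F_d^2\le e^{2ds(D_d(0)-2R^2)}$. Since $D(0)-2R^2<S-\epsilon$, the complement of $\tilde G_s$ contributes at most half of the integral when $d$ is large. As $F_d\le|VDM_d|$, it follows that $\liminf_{d\to\infty}\log J_d(\mu,G)\ge S-\epsilon$.
\end{proof}

Finally, we indicate where pluripotential theory is still needed. In Section 5 of \cite{BL}, the Legendre transform $S(\mu)$ is expressed in terms of the energy $E^*(\mu)$ of \cite{BBGZ}, by means of the formula of \cite{BB} for $\bar\delta^w(H)$. That identification is a separate statement from Theorem \ref{thm}, and we have not reproved it. Nor does our argument show that $W^Q$ has a unique maximizer, which is the content of the equidistribution theorem of \cite{BBN}. Theorem \ref{thm} is independent of both facts.

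\end{document}
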